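\documentclass{amsart}
\usepackage{amssymb,amsmath}
\usepackage{fullpage}
\usepackage[shortlabels]{enumitem}
\usepackage{hyperref}

\newcommand{\dd}{\mathrm{d}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\f}[1]{\mathfrak{#1}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\sd}{\mathbin{\triangle}}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Ric}{Ric}
\DeclareMathOperator{\scal}{scal}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Id}{Id}
\DeclareMathOperator{\im}{im}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\spn}{span}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{thmintro}{Theorem}
\renewcommand{\thethmintro}{\Alph{thmintro}}
\newtheorem{corintro}[thmintro]{Corollary}
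\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{remark}[thm]{Remark}

\title{Classical de Sitter solutions on group manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study de Sitter solutions of type II supergravity whose internal space is a group manifold, with invariant fluxes and smeared D-branes and orientifold planes. We show that the largest spacetime dimension in which they exist is five: we exclude dimension six, and we construct five-dimensional solutions on compact solvmanifolds. These have three sets of sources, and we prove that fewer are impossible. In particular, supersymmetric source configurations on group manifolds give no de Sitter solution above dimension four, as predicted by Andriot and Horer. In dimension four, we prove Andriot's conjecture on parallel sources in type IIB, and in type IIA outside three explicit semisimple cases. The proofs test the first variation of a Dorfman bracket against filtrations of a Lie algebra attached to the orientifold.
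\end{abstract}

\maketitle

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Whether string theory admits backgrounds with positive cosmological constant is a long-standing problem \cite{MN01,OOSV18,And26}. Its classical version asks for solutions of ten-dimensional type II supergravity on a product $\mathrm{dS}_d\times M^n$, where $\mathrm{dS}_d$ is de Sitter space, $M$ is compact and $n=10-d$. In the standard setting, $M$ is a \emph{group manifold}, that is, a quotient of a Lie group by a lattice. The fields are invariant, and the sources (D-branes and orientifold planes) are smeared over $M$.

The problem is then algebraic. The unknowns are a unimodular metric Lie algebra $\f g$ with orthonormal basis $e_1,\dots,e_n$, a $3$-form $H$, a form $F$ of mixed degree, the Einstein constant $\lambda$ of the spacetime, and a number $T_I$ for each $I\subset\{1,\dots,n\}$. The number $T_I$ measures the sources which extend along the directions $e_i$, $i\in I$. Orientifold planes contribute positively to it, and D-branes negatively. Let $\nu_I=\pm\bigwedge_{j\notin I}e^j$ and $T=\sum_I T_I$. The equations are
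\begin{align}
&\dd H=0,\qquad \dd F-H\wedge F=\textstyle\sum_I T_I\,\nu_I, \label{eqn_bianchi}\\
&2\Ric=2\lambda\Id+H^2+F^2-\textstyle\sum_I T_I\,\nu_I^2,\label{eqn_einstein}\\
&\la H,\dd b\ra+\la b\wedge F,F\ra=0\quad\text{for all } b\in\Lambda^2\f g^*,\label{eqn_Bfield}\\
&\la F,\dd C-H\wedge C\ra=0\quad\text{for all } C\in\Lambda\f g^*,\label{eqn_RR}\\
&4\lambda=T-|F|^2,\qquad -\scal+\tfrac12|H|^2=d\,\lambda+\tfrac12T.\label{eqn_scalar}
\end{align}
Here the monomials $e^{i_1}\wedge\dots\wedge e^{i_q}$ are orthonormal, and for a form $\alpha$ the endomorphism $\alpha^2$ is given by $\la\alpha^2X,Y\ra=\la\iota_X\alpha,\iota_Y\alpha\ra$. When $T_I>0$, the data must also respect an orientifold involution, see Definition \ref{def_solution}. We call each $I$ with $T_I\neq0$ a \emph{set of sources}, and we speak of a \emph{de Sitter solution} when $\lambda>0$.

De Sitter solutions exist for $d=4$ \cite{CKK09,FPRW09,DHK11,AHM22}. The question of their existence in higher dimensions was raised by Van Riet \cite{VR12}. Andriot and Horer \cite{AH23} excluded $d\geq7$, without assuming that $M$ is a group manifold. They left $d=5,6$ open, and argued that solutions are unlikely to exist there. The main purpose of this article is to settle both cases on group manifolds. The first has the expected answer.

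\begin{thmintro}\label{thm_A}
There is no de Sitter solution on a group manifold with $d\geq6$.
\end{thmintro}

In dimension five the answer depends on the number of sets of sources.

\begin{thmintro}\label{thm_B}
Let $d=5$.
\begin{enumerate}[(i)]
\item Every de Sitter solution on a group manifold has exactly one set with $T_I>0$, and at least two sets with $T_I<0$.
\item There is a one-parameter family of type IIA de Sitter solutions on compact solvmanifolds, with one set of O6-planes and two sets of D6-branes.
\end{enumerate}
\end{thmintro}

To our knowledge, these are the first solutions with $d>4$ in this setting. They solve the smeared supergravity equations above. We make no claim about their stability, about flux quantization, or about their validity as string backgrounds.

Two sets $I,J$ can preserve a common supersymmetry only if the size of the symmetric difference $I\sd J$ is divisible by $4$. When $n=5$, no three sets have this property pairwise. Thus we obtain, for group manifolds, the statement which in \cite{AH23} is conditional on conjectures from \cite{And19,AHM22}:

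\begin{corintro}\label{cor_C}
There is no de Sitter solution on a group manifold with $d\geq5$ and a supersymmetric configuration of sources.
\end{corintro}

We next consider $d=4$. The sources are called \emph{parallel} if there is only one set. The first of the three conjectures in Andriot's list of open problems \cite{And19}, where they are posed for the present setting, says that no de Sitter solution has parallel sources. We reduce it to three cases.

\begin{thmintro}\label{thm_D}
Suppose that a de Sitter solution with $d=4$ has parallel sources, and let $\f k\subset\f g$ be the subalgebra along which they extend. Then the solution is of type IIA with O6-planes, and $(\f g,\f k)$ is one of
\[
\big(\f{su}(2)\oplus\f{su}(2),\,\Delta\f{su}(2)\big),\qquad
\big(\f{sl}_2(\R)\oplus\f{sl}_2(\R),\,\Delta\f{sl}_2(\R)\big),\qquad
\big(\f{sl}_2(\C),\,\f{sl}_2(\R)\big).
\]
\end{thmintro}

\begin{corintro}\label{cor_E}
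Andriot's conjecture holds on all group manifolds in type IIB. In type IIA it holds whenever $\f g$ is not semisimple, and in particular on all solvmanifolds.
\end{corintro}

The conjecture was known for O$p$-planes with $p=3,7,8$. For $p=4,5,6$ it was known under sign or vanishing conditions on the curvature, the fluxes or the structure constants, see \cite{AB17,And18} and the summary in \cite[\S3]{And19}. Related obstructions in half-maximal gauged supergravity appear in \cite{DLR10}. Corollary \ref{cor_E} settles $p=4$ and $p=5$. We have not been able to decide the three cases with $p=6$ in Theorem \ref{thm_D}, so the full conjecture remains open.

We now describe the proofs. The Lie bracket of $\f g$ and the form $H$ combine into the Dorfman bracket on $\f g\oplus\f g^*$, and $F$ is a spinor for this space. An orientifold involution singles out an $n$-dimensional subalgebra $\f l\subset\f g\oplus\f g^*$, in general not isomorphic to $\f g$. The rest of the bracket is an $\ad$-invariant trivector $R\in\Lambda^3\f l$, and $F$ becomes a $3$-form on $\f l$. The field equations then give one identity for each symmetric endomorphism $E$ of $\f l$. If $E$ comes from a filtration suitably adapted to $\f l$, $R$ and $F$, this identity forces $\lambda\leq0$ (Lemma \ref{lem_weight}). Since $n\leq6$, there are only five normal forms for $R$, and we use them to find the filtration. No classification of the Lie algebras $\f g$ or of their metrics is needed.

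Several of these tools are due to others. Varying the bracket in place of the metric, and testing the Ricci curvature against endomorphisms adapted to the bracket, are central in the work of Lauret \cite{Lau10}. The first device is also used in gauged supergravity \cite{DGR11}. Its extension to Dorfman brackets, with the resulting moment map formula for the generalized Ricci curvature, is due to Fusi, Lafuente and Stanfield \cite{FLS24}. Proposition \ref{prop_variation} adds the terms coming from $F$ and the sources. No-go theorems based on rescalings of the metric and the dilaton, as in \cite{HKTT07,AB17,And18,AH23}, correspond to special choices of $E$. We also mention \cite{DFN20}, where de Sitter extrema are found in six-dimensional gauged supergravities, in a framework not limited to the setting above.

The article is organized as follows. Section \ref{sec_prelim} puts the equations in variational form. In Section \ref{sec_l} we introduce $\f l$ and prove the estimate on which the non-existence results rest. Theorem \ref{thm_A} is proved in Section \ref{sec_six}, Theorem \ref{thm_B} in Section \ref{sec_five}, and Theorem \ref{thm_D} in Section \ref{sec_four}.

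\section{Preliminaries on flux compactifications}\label{sec_prelim}

In this section we complete the definition of a solution and rewrite \eqref{eqn_einstein} and \eqref{eqn_Bfield} as a single identity. Throughout, $d\geq4$, so that $n\leq6$.

\subsection{Solutions}

Let $\sigma_I$ be the reflection of $\f g$ which fixes $e_i$ for $i\in I$ and reverses the other basis vectors. We write $I^c$ for the complement of $I$. The sources in the set $I$ have $p=d-1+|I|$ spatial dimensions.

\begin{defn}\label{def_solution}
A \emph{solution} consists of data $(\f g,H,F,T_I,\lambda)$ as in the Introduction, with $F$ even (type IIA) or odd (type IIB), which satisfy \eqref{eqn_bianchi}--\eqref{eqn_scalar} and the following conditions whenever $T_I>0$:
\begin{enumerate}[({O}1)]
\item $\sigma_I$ is an automorphism of $\f g$ with unimodular fixed subalgebra, and $\sigma_I^*H=-H$;
\item every monomial $\bigwedge_{k\in K}e^k$ which occurs in $F$ has $|K\sd I^c|=3$.
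\end{enumerate}
\end{defn}

These are the equations of \cite[\S2]{And19} and \cite[\S2.1]{AH23}. We have absorbed the string coupling into $F$ and $T_I$, and $T_I$ is denoted there by $T_{10}^I/(p+1)$. Spacetime-filling fluxes are represented by their internal duals. Condition (O2) is the usual projection: it keeps the components of degree $6-p+2i$ with $i$ legs along the orientifold. The fixed subalgebra in (O1) is unimodular whenever the orientifold plane is a compact quotient of the corresponding subgroup. For parallel sources this also follows from \eqref{eqn_bianchi}, which implies $\dd\nu_I=0$. Our results hold for any choice of the signs of the forms $\nu_I$.

Set $A:=-\scal+\frac12|H|^2$, which is minus the generalized scalar curvature. Then \eqref{eqn_scalar} is equivalent to
\begin{equation}\label{eqn_A}
T-|F|^2=4\lambda,\qquad 2A-|F|^2=(2d+4)\lambda .
\end{equation}
In particular, every de Sitter solution has a set with $T_I>0$, as in \cite{MN01}.

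\subsection{The Dorfman bracket and its spinors}

The space $\f d=\f g\oplus\f g^*$ carries the neutral pairing $(X+\xi,Y+\eta)=\xi(Y)+\eta(X)$, and also the positive inner product $\la\cdot,\cdot\ra$ induced by the metric. Norms, traces of bilinear forms, and the words \emph{symmetric} and \emph{skew} for endomorphisms refer to the latter. The Dorfman bracket is
\[
[X+\xi,Y+\eta]=[X,Y]-\eta\circ\ad X+\xi\circ\ad Y+\iota_Y\iota_XH .
\]
Its Jacobi identity is equivalent to that of $\f g$ together with $\dd H=0$ \cite[\S4]{FLS24}. It is determined by the $\ad$-invariant $3$-form $f(a,b,c)=([a,b],c)$.

Let $B$ be the Killing form of $\f d$. Since $\f g^*$ is an abelian ideal, $B(\f g^*,\cdot)=0$, and on $\f g$ the form $B$ is twice the Killing form $B_{\f g}$. For unimodular $\f g$ we have $\scal=-\frac14\sum|[e_i,e_j]|^2-\frac12\tr B_{\f g}$. If $\{a_i\}$ is an orthonormal basis of $\f d$, then $\sum|[a_i,a_j]|^2=3\sum|[e_i,e_j]_{\f g}|^2+6|H|^2$. Hence
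\begin{equation}\label{eqn_Adouble}
A=\tfrac1{12}\sum_{i,j}|[a_i,a_j]|^2+\tfrac14\tr B .
\end{equation}

The space $\f d$ acts on $\Lambda\f g^*$ by Clifford multiplication, $(X+\xi)\alpha=\iota_X\alpha+\xi\wedge\alpha$, see \cite{Gua11}. Let $\{a^i\}$ be the basis dual to $\{a_i\}$ for the neutral pairing. Then
\begin{equation}\label{eqn_cubic}
\dd-H\wedge{}=-\tfrac16\sum_{i,j,k}f(a_i,a_j,a_k)\,a^ia^ja^k .
\end{equation}
Indeed, in terms of structure constants, $\dd=-\frac12\sum c_{ij}^k\,e^i\wedge e^j\wedge\iota_{e_k}$. Reordering the three factors only produces the traces $\sum_jc_{ij}^j$, which vanish by unimodularity.

Let $\f{so}(\f d)$ be the Lie algebra of the neutral pairing. Each $E\in\f{so}(\f d)$ has a spin lift $\hat E$: the unique traceless operator on $\Lambda\f g^*$ with $[\hat E,a]=Ea$ for all $a\in\f d$. An endomorphism $S$ of $\f g$ acts on tensors by derivations, which we denote by $S\cdot{}$, and so defines an element of $\f{so}(\f d)$. Its lift is
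\begin{equation}\label{eqn_lift}
\hat S\alpha=S\cdot\alpha+\tfrac12(\tr S)\,\alpha .
\end{equation}

\subsection{Moving the bracket}

For $E\in\f{so}(\f d)$, let $\delta_EA$ be the derivative at $t=0$ of the right-hand side of \eqref{eqn_Adouble} along the brackets $e^{tE}[e^{-tE}\cdot,e^{-tE}\cdot]$.

\begin{prop}\label{prop_variation}
Assume that $\dd H=0$ and $T-|F|^2=4\lambda$. Then \eqref{eqn_einstein} and \eqref{eqn_Bfield} hold if and only if
\[
\Psi(E):=\delta_EA+\la\hat EF,F\ra-\sum_IT_I\la\hat E\nu_I,\nu_I\ra
\]
vanishes for all $E\in\f{so}(\f d)$. It always vanishes when $E$ is skew.
\end{prop}

\begin{proof}
If $E$ is skew, then $\delta_EA=0$ and $\hat E$ is skew, so $\Psi(E)=0$. A complement of the skew elements in $\f{so}(\f d)$ is spanned by the symmetric $S\in\End(\f g)$ and the maps $N_b(X+\xi)=-\iota_Xb$ with $b\in\Lambda^2\f g^*$.

Moving the bracket by $e^{tS}$ is equivalent to replacing the metric by $\la e^{tS}\cdot,e^{tS}\cdot\ra$. As $\f g$ is unimodular, this gives $\delta_SA=\tr S(2\Ric-H^2)$. Moreover, $\la S\cdot\alpha,\alpha\ra=-\tr S\alpha^2$ for every form $\alpha$. By \eqref{eqn_lift},
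\[
\Psi(S)=\tr S\Big(2\Ric-H^2-F^2+\sum_IT_I\nu_I^2-2\lambda\Id\Big).
\]
The map $e^{tN_b}$ leaves the Lie bracket of $\f g$ unchanged and replaces $H$ by $H+t\,\dd b$ \cite[\S4]{FLS24}. The lift of $N_b$ is $b\wedge{}$. Therefore $\Psi(N_b)=\la H,\dd b\ra+\la b\wedge F,F\ra$.
\end{proof}

\section{The Lie algebra of an orientifold}\label{sec_l}

From now on we consider a solution together with a fixed set $I$ such that $T_I>0$. We first rewrite the data in a form adapted to $I$, and then derive two obstructions to $\lambda>0$.

\subsection{A change of splitting}

Write $\f g=\f k\oplus\f p$ for the $(+1)$- and $(-1)$-eigenspaces of $\sigma_I$. By (O1), the map $\theta_I=\sigma_I\oplus(-\sigma_I^*)$ is an automorphism of the Lie algebra $\f d$. Its $(+1)$- and $(-1)$-eigenspaces are
\[
\f l=\f k\oplus\f p^*\qquad\text{and}\qquad \f p\oplus\f k^*.
\]
Both are isotropic, and we identify the second with $\f l^*$ through the neutral pairing. Thus $\f l$ is a subalgebra, it acts on $\f l^*$ by the coadjoint representation, and $[\f l^*,\f l^*]\subset\f l$. In physical terms, passing from $\f g$ to $\f l$ is a formal T-duality along all directions transverse to the orientifold.

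The form $f$ has just two components in this splitting: the Lie bracket $\mu$ of $\f l$, and the trivector $R=f|_{\f l^*}\in\Lambda^3\f l$. We use the orthonormal basis of $\f l$ given by $x_j=e_j$ for $j\in I$ and $x_j=e^j$ for $j\notin I$. With $|\mu|^2=\sum_{i,j}|[x_i,x_j]|^2$, equation \eqref{eqn_Adouble} reads
\begin{equation}\label{eqn_Al}
A=\tfrac14|\mu|^2+\tfrac12|R|^2+\tfrac14\tr B .
\end{equation}

\begin{lem}\label{lem_l}
The Lie algebra $\f l$ is unimodular, and $R$ is $\ad\f l$-invariant. The subspace $\f a=\f p^*$ is an abelian ideal of $\f l$, and $R\in\Lambda^2\f a\wedge\f l$.
\end{lem}

\begin{proof}
The invariance of $R$ follows from that of $f$. Since $\f g^*$ is an abelian ideal of $\f d$, the intersection $\f a=\f l\cap\f g^*$ is an abelian ideal of $\f l$, and $R(\f k^*,\f k^*,\cdot)=0$. The latter means that $R\in\Lambda^2\f a\wedge\f l$. Elements of $\f a$ act nilpotently on $\f l$. Elements of $\f k$ act with trace zero on $\f k$ and on $\f g$, hence also on $\f p^*$.
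\end{proof}

The spinor $\nu_I$ is annihilated by $\f l$. Clifford multiplication on $\nu_I$ therefore gives an isomorphism of Clifford modules $\Lambda\f l^*\to\Lambda\f g^*$. It sends monomials to monomials up to sign, so it is an isometry, and we use it to identify the two spaces. Then $\nu_I=1$, and $\nu_J=\pm\bigwedge_{j\in I\sd J}x^j$. Condition (O2) says that
\[
F\in\Lambda^3\f l^* .
\]
Let $\dd_{\f l}$ be the Chevalley--Eilenberg differential of $\f l$.

\begin{prop}\label{prop_master}
We have
\begin{equation}\label{eqn_tadpole}
T_I=\la R,F\ra,\qquad \dd_{\f l}F=\sum_{J\neq I}T_J\,\nu_J .
\end{equation}
In particular, $R$ and $F$ are non-zero, and every other set of sources $J$ has $|I\sd J|=4$. Moreover, for every symmetric $E\in\End(\f l)$,
\begin{equation}\label{eqn_master}
\delta_EA+\la E\cdot F,F\ra-\sum_{J\neq I}T_J\la E\cdot\nu_J,\nu_J\ra=2\lambda\tr E .
\end{equation}
\end{prop}

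\begin{proof}
Evaluate \eqref{eqn_cubic} in the basis $\{x_j,x^j\}$. Since $\f l$ is unimodular, we obtain
\begin{equation}\label{eqn_Dl}
\dd-H\wedge{}=\dd_{\f l}-\tfrac16\sum_{i,j,k}R(x^i,x^j,x^k)\,\iota_{x_i}\iota_{x_j}\iota_{x_k}.
\end{equation}
Comparing degrees in \eqref{eqn_bianchi} gives \eqref{eqn_tadpole}. The lift of $E$ to $\Lambda\f l^*$ is again given by \eqref{eqn_lift}. Hence \eqref{eqn_master} is the equation $\Psi(E)=0$, combined with $T-|F|^2=4\lambda$.
\end{proof}

\subsection{Two obstructions}

For parallel sources, the first obstruction is due to Andriot \cite{And18}.

\begin{lem}\label{lem_killing}
Suppose that $\lambda>0$ and that $T_J\leq0$ for all $J\neq I$. Then $\tr(B_{\f g}|_{\f p})<0$. Consequently, $R\notin\Lambda^3\f a$ and $\f l$ is not abelian.
\end{lem}

\begin{proof}
Let $\kappa=\frac14\tr(B|_{\f l^*})=\frac12\tr(B_{\f g}|_{\f p})$ and $T'=T-T_I\leq0$. Take $E=\Id$. In \eqref{eqn_Al}, the term $\frac12|R|^2$ scales like $e^{6t}$, the term $\kappa$ like $e^{2t}$, and the rest like $e^{-2t}$. So \eqref{eqn_master} becomes
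\[
-2A+4\kappa+4|R|^2-3|F|^2+4T'=2n\lambda .
\]
By \eqref{eqn_A} and $n+d=10$, this says that $\kappa+|R|^2-|F|^2+T'=6\lambda$. On the other hand,
\[
|R|^2-|F|^2\geq2\la R,F\ra-2|F|^2=2T_I-2|F|^2=8\lambda-2T'.
\]
Hence $\kappa\leq T'-2\lambda<0$.

If $R\in\Lambda^3\f a$, then $[\f p,\f p]=0$ in $\f g$, so $\f p$ is an abelian ideal and $\kappa=0$. If $\f l$ is abelian, then $\f d$ is nilpotent and again $\kappa=0$.
\end{proof}

The second obstruction requires the following hypothesis:
\begin{equation}\label{eqn_star}
\text{there is at most one set of sources } J\neq I, \text{ and it has } T_J<0. \tag{$*$}
\end{equation}
Given a symmetric $E\in\End(\f l)$, we say that a tensor has \emph{weight} $\geq w$ if it is a sum of eigenvectors of $E\cdot{}$ with eigenvalues $\geq w$. Such a tensor $\tau$ satisfies $\la E\cdot\tau,\tau\ra\geq w|\tau|^2$. Weights add under tensor products and are preserved by contractions.

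\begin{lem}\label{lem_weight}
Assume \eqref{eqn_star}. Let $E\in\End(\f l)$ be symmetric with spectrum in $[-1,1]$. If $\mu$ and $R$ have weight $\geq1$, and $F$ has weight $\geq-1$, then $\lambda\leq0$.
\end{lem}

\begin{proof}
The bracket of $\f d$ has weight $\geq1$, so its Killing form $B$ has weight $\geq2$. The spectrum of $E$ on $\f d$ lies in $[-1,1]$, so the eigenvalues of $E$ on bilinear forms are at most $2$. Hence $E\cdot B=2B$. Whatever the sign of $\tr B$, it now follows from \eqref{eqn_Al} that
\[
\delta_EA\geq2A .
\]
Next, $\dd_{\f l}F$ has weight $\geq0$. If there is a second set $J$, then $\dd_{\f l}F=T_J\nu_J$ with $T_J<0$, and so $-T_J\la E\cdot\nu_J,\nu_J\ra\geq0$. From \eqref{eqn_master} and \eqref{eqn_A} we get
\[
2\lambda\tr E\geq2A-|F|^2=(2d+4)\lambda .
\]
Finally, $E\neq\Id$, because otherwise $F\neq0$ would have weight $-3$. Thus $\tr E<n\leq6\leq d+2$, and $\lambda\leq0$.
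\end{proof}

The following two special cases do not involve the metric.

\begin{cor}\label{cor_ideals}
Assume \eqref{eqn_star}. Then $\lambda\leq0$ in each of the following situations:
\begin{enumerate}[(a)]
\item there is an abelian ideal $\f i\subset\f l$ with $R\in\Lambda^2\f i\wedge\f l$ and $F(\f i,\f i,\f i)=0$;
\item there is a central subspace $\f j\supset[\f l,\f l]$ with $R\in\f j\wedge\Lambda^2\f l$ and $F(\f j,\f j,\cdot)=0$.
\end{enumerate}
\end{cor}

\begin{proof}
Apply Lemma \ref{lem_weight}. In (a), let $E=1$ on $\f i$ and $E=-1$ on $\f i^\perp$. In (b), let $E$ be the orthogonal projection onto $\f j$.
\end{proof}

For $\f i=\f a$, part (a) is the known requirement that the component of degree $6-p$ of $F\in\Lambda\f g^*$ be non-zero \cite{AB17,AH23}. We will apply it to other ideals.

\section{Non-existence in dimension six}\label{sec_six}

The \emph{support} of $R$ is the smallest subspace $\f s\subset\f l$ with $R\in\Lambda^3\f s$, and its dimension is the \emph{rank} of $R$. By invariance of $R$, the support is an ideal. We recall the classical normal forms, see \cite[Appendix]{Bry06}. In a suitable basis $\{v_i\}$, not necessarily orthonormal, a non-zero real trivector in dimension at most six is one of
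\begin{equation}\label{eqn_normal}
\begin{gathered}
v_{123},\qquad v_{123}+v_{145},\qquad v_{156}+v_{264}+v_{345},\qquad v_{123}+v_{456},\\
\operatorname{Re}\big((v_1+iv_4)\wedge(v_2+iv_5)\wedge(v_3+iv_6)\big),
\end{gathered}
\end{equation}
where $v_{ijk}=v_i\wedge v_j\wedge v_k$. The first two have ranks $3$ and $5$, and the others have rank $6$.

\begin{prop}\label{prop_lowrank}
If \eqref{eqn_star} holds and $R$ has rank at most $5$, then $\lambda\leq0$.
\end{prop}

\begin{proof}
Suppose first that the rank is $3$ and that $\lambda>0$. Since $R\in\Lambda^2\f a\wedge\f l$, the abelian ideal $\f i=\f s\cap\f a$ has dimension at least $2$. By Lemma \ref{lem_killing}, its dimension is exactly $2$. Then $R\in\Lambda^2\f i\wedge\f l$ and $F(\f i,\f i,\f i)=0$, contradicting Corollary \ref{cor_ideals}(a).

Now let the rank be $5$. Then $R=z\wedge\beta$, where $\beta$ is a non-degenerate bivector on $\f s/\R z$. The line $\R z=\{x:x\wedge R=0\}$ is an ideal, on which $\f l$ acts by a character $\chi$. By invariance of $R$, the algebra $\f l$ acts on $\beta$ by $-\chi$, and so it acts on $\f s/\R z$ with trace $-2\chi$. It acts trivially on $\f l/\f s$, which has dimension at most one. Unimodularity gives $\chi=0$.

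Thus $z$ is central, and the Lie algebra $\f s/\R z$ has an $\ad$-invariant symplectic form $\varpi$. The tensor $\varpi([x,y],w)$ is skew in $x,y$ and symmetric in $y,w$, so it vanishes. Hence $[\f s,\f s]\subset\R z$. Let
\[
E=1\ \text{ on } \R z,\qquad E=0\ \text{ on } \f s\cap z^\perp,\qquad E=-1\ \text{ on } \f s^\perp .
\]
Then $\mu$ and $R$ have weight $\geq1$, and every $3$-form has weight $\geq-1$. Lemma \ref{lem_weight} applies.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm_A}]
Suppose that $\lambda>0$, and choose $I$ with $T_I>0$. Since $\f l$ is unimodular of dimension $n\leq4$, every $3$-form on it is closed. By \eqref{eqn_tadpole}, there is no other set of sources. This contradicts Proposition \ref{prop_lowrank}.
\end{proof}

\section{Solutions in dimension five}\label{sec_five}

In this section $d=n=5$. We first exclude two intersecting orientifolds, and then construct the examples.

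\subsection{Two sets of orientifold planes}

\begin{prop}\label{prop_two}
If $T_I>0$ and $T_J>0$ for two distinct sets, then $\lambda\leq0$.
\end{prop}

\begin{proof}
By Proposition \ref{prop_master}, $|I\sd J|=4$, and a third set $K$ would satisfy $|I\sd K|=|J\sd K|=4$. But two distinct $4$-subsets of a $5$-set have a symmetric difference of size $2$, so there is no third set.

Write $\f l=U\oplus\R z$, where $U$ is spanned by the $x_j$ with $j\in I\sd J$ and $z$ is the remaining basis vector. The automorphism $\theta_I\theta_J$ acts by $-1$ on $U\oplus U^*$ and fixes $z$ and its dual $z^*$. Together with (O2) for $J$, this gives
\[
[u,u']=m(u,u')\,z,\qquad [z,u]=\Omega u,\qquad R=z\wedge\beta,\qquad F=z^*\wedge\varphi
\]
for $u,u'\in U$, with $m,\varphi\in\Lambda^2U^*$, $\beta\in\Lambda^2U$ and $\Omega\in\End(U)$. The form $\nu_J$ is a volume form of $U$. By \eqref{eqn_tadpole}, $T_I=\la\beta,\varphi\ra$ and $T_J\nu_J=-m\wedge\varphi$. In particular, $m$ and $\beta$ are non-zero.

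\emph{Step 1: $\Omega^2=0$.} The Jacobi identity on $U$ and the invariance of $R$ under $\ad U$ give
\begin{equation}\label{eqn_jacobi}
m\wedge(\xi\circ\Omega)=0,\qquad \Omega u\wedge\beta=0\qquad\text{for all }\xi\in U^*,\ u\in U .
\end{equation}
Hence $\ker m\subset\ker\Omega$, and $\im\Omega$ lies in the support of $\beta$. The ideal $\f a$ is spanned by basis vectors, so either $z\in\f a$ or $\f a\subset U$. In the first case $(\ad z)^2=0$. In the second, $R\in\Lambda^2\f a\wedge\f l$ gives $\beta\in\Lambda^2\f a$, while $[\f a,U]\subset\f a\cap\R z=0$ gives $\f a\subset\ker m$. So $\im\Omega\subset\f a\subset\ker\Omega$.

\emph{Step 2: rescaling $z$.} Let $E$ be the projection onto $\R z$. The part of $f$ given by $m$ and $\beta$ has weight $1$, and the part given by $\Omega$ has weight $-1$. Accordingly $B=B_++B_0+B_-$, with weights $2,0,-2$. The only entry of $B_+$ is $B(z^*,z^*)$. The only entry of $B_-$ is $B(z,z)=2\tr\Omega^2=0$. The term $B_0$ is bilinear in $(m,\beta)$ and $\Omega$. Thus $A=A_++A_0+A_-$, where
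\[
A_+=\tfrac12|m|^2+\tfrac12|\beta|^2+\tfrac14B(z^*,z^*),\qquad A_0=\tfrac14\tr B_0,\qquad A_-=\tfrac12|\Omega|^2 .
\]
Equation \eqref{eqn_master} reads $2A_+-2A_--|F|^2=2\lambda$. Subtracting it from $2A-|F|^2=14\lambda$ gives
\begin{equation}\label{eqn_twelve}
4A_-+2A_0=12\lambda .
\end{equation}
If $\Omega=0$, then $\lambda=0$ and we are done.

\emph{Step 3: a plane in $U$.} Suppose that $\Omega\neq0$. Given a plane $N$ with $\im\Omega\subset N\subset\ker\Omega$, let $E=1$ on $N$, $E=-1$ on $U\cap N^\perp$ and $Ez=0$. Then $\Omega$ has weight $2$. Since $\tr E=0$ and $E\cdot\nu_J=0$, equation \eqref{eqn_master} becomes
\begin{equation}\label{eqn_plane}
\delta_EA+\la E\cdot\varphi,\varphi\ra=0 .
\end{equation}

If $\Omega$ has rank $2$, then $N=\im\Omega=\ker\Omega$. By \eqref{eqn_jacobi}, $m$ and $\beta$ also have weight $2$, so $\delta_EA=4A$. As $\varphi$ has weight $\geq-2$, we get $0\geq4A-2|F|^2=28\lambda$.

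If $\Omega$ has rank $1$, write $\Omega=\xi(\cdot)\,v$, with $\xi(v)=0$. The space $\ker\xi\cap\ker\varphi(v,\cdot)$ contains $v$ and has dimension at least $2$. Choose $N$ inside it with $v\in N$. By \eqref{eqn_jacobi}, $m\in\xi\wedge U^*$ and $\beta\in v\wedge U$. Hence $m$, $\beta$ and $\varphi$ all have weight $\geq0$. It follows that $\delta_EA_+\geq0$. Moreover, $B_0$ has weight $\geq2$, and so $E\cdot B_0=2B_0$ as in Lemma \ref{lem_weight}. Now \eqref{eqn_plane} gives $4A_-+2A_0\leq0$, and \eqref{eqn_twelve} yields $\lambda\leq0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm_B}(i)]
By \eqref{eqn_A} and Proposition \ref{prop_two}, exactly one $T_I$ is positive. If at most one $T_J$ were negative, then \eqref{eqn_star} would hold, contradicting Proposition \ref{prop_lowrank}.
\end{proof}

\subsection{Construction of the examples}

In the proof of Lemma \ref{lem_weight}, we used that $\nu_J$ is a multiple of $\dd_{\f l}F$. With two sets of D-branes, the individual forms $\nu_J$ need not have weight $\geq0$. The examples exploit this.

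Let $U=\R^4$, with orthonormal basis $u_0,\dots,u_3$ and volume form $\vol_U$. We identify bivectors and $2$-forms on $U$ by means of the metric.

\begin{lem}\label{lem_forms}
There is a one-parameter family of $2$-forms $m,\beta,\varphi$ on $U$, with $|m|$ unbounded, such that
\begin{gather}
\beta^2-m^2-\varphi^2=\operatorname{diag}(14,26,26,26),\qquad |\beta-m|^2-|\varphi|^2=14,\label{eqn_C1}\\
\la\beta,\varphi\ra-|\varphi|^2=28,\qquad m\wedge\varphi=12\sqrt2\,\vol_U,\label{eqn_C2}\\
m\wedge m=0,\qquad \la m,\beta\ra>0.\label{eqn_C3}
\end{gather}
\end{lem}

\begin{proof}
Encode a $2$-form $\alpha$ by the vectors $\alpha^\pm\in\R^3$ with $\alpha^\pm_i=\alpha_{0i}\pm\alpha_{jk}$, where $(i,j,k)$ runs over the cyclic permutations of $(1,2,3)$. Then
\[
2\la\alpha,\eta\ra=\alpha^+\!\cdot\eta^++\alpha^-\!\cdot\eta^-,\qquad
2\,\alpha\wedge\eta=(\alpha^+\!\cdot\eta^+-\alpha^-\!\cdot\eta^-)\vol_U,
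\]
and, for $1\leq i,j\leq3$,
\begin{equation}\label{eqn_square}
\begin{gathered}
2(\alpha^2)_{00}=|\alpha|^2+\alpha^+\!\cdot\alpha^-,\qquad 2(\alpha^2)_{0i}=-(\alpha^+\times\alpha^-)_i,\\
2(\alpha^2)_{ij}=(|\alpha|^2-\alpha^+\!\cdot\alpha^-)\,\delta_{ij}+\alpha_i^+\alpha_j^-+\alpha_j^+\alpha_i^- .
\end{gathered}
\end{equation}
We set $\beta=m+\gamma$ and make the ansatz
\[
\begin{aligned}
\gamma^+&=(P,0,0), &\qquad \varphi^+&=(a,0,c), &\qquad m^+&=\big(x,\,-6/Q,\,bc/Q\big),\\
\gamma^-&=(0,Q,0), & \varphi^-&=(0,b,6/c), & m^-&=\big(-6/P,\,y,\,6a/(Pc)\big).
\end{aligned}
\]
The matrix
\[
m^+\otimes m^-+\varphi^+\otimes\varphi^--\beta^+\otimes\beta^-
=\varphi^+\otimes\varphi^--\gamma^+\otimes\gamma^--m^+\otimes\gamma^--\gamma^+\otimes m^-
\]
agrees with $6\Id$ except in the entry $(1,2)$, which is $ab-PQ-Qx-Py$. We impose six equations: the two in \eqref{eqn_C2}, and
\begin{equation}\label{eqn_four}
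|m^+|^2=|m^-|^2,\qquad Px+Qy=32,\qquad Qx+Py+PQ=ab,\qquad |\gamma|^2-|\varphi|^2=14 .
\end{equation}
The first two equations in \eqref{eqn_four} say that $m\wedge m=0$ and $\la m,\gamma\ra=16$, so \eqref{eqn_C3} holds. We also get $|\beta|^2-|m|^2-|\varphi|^2=14+32=46$. By \eqref{eqn_square}, the matrix $\beta^2-m^2-\varphi^2$ is then diagonal, with entries $23-9=14$ and $23+9-6=26$. So \eqref{eqn_C1} holds as well.

To solve the six equations, introduce a parameter $\epsilon$ and substitute
\[
x=s+\epsilon^{-1},\quad y=s-\epsilon^{-1},\quad P=r+\epsilon t,\quad Q=r-\epsilon t,\quad a=\epsilon a',\quad b=\epsilon b' .
\]
Multiply the first equation in \eqref{eqn_four} by $\epsilon$. Where $rc\neq0$, all six equations then extend analytically to $\epsilon=0$. There, \eqref{eqn_four} and \eqref{eqn_C2} become
\begin{gather*}
4s=0,\qquad 2rs+2t=32,\qquad 2rs-2t+r^2=0,\qquad 2r^2-c^2-36c^{-2}=28,\\
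a'-b'-c^2-36c^{-2}=56,\qquad a'+b'=24\sqrt2 .
\end{gather*}
A solution is
\[
s=0,\quad t=16,\quad r=4\sqrt2,\quad c^2=18+12\sqrt2,\quad a'=12\sqrt2+46,\quad b'=12\sqrt2-46 .
\]
At this point the Jacobian with respect to $(s,t,r,c,a',b')$ is block triangular. Its diagonal blocks are $4$, $2$, $2r$, $-2c+72c^{-3}$ and $\left(\begin{smallmatrix}1&-1\\1&1\end{smallmatrix}\right)$, and they are invertible because $c^2\neq6$. The implicit function theorem gives a solution for every small $\epsilon>0$, and $|m|\to\infty$ as $\epsilon\to0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm_B}(ii)]
Take $m,\beta,\varphi$ as in Lemma \ref{lem_forms}. On the orthogonal sum $\f l=U\oplus\R z$, with $z$ a central unit vector, define
\[
[u,u']=m(u,u')\,z,\qquad R=z\wedge\beta,\qquad F=z^*\wedge\varphi .
\]
We read the construction of Section \ref{sec_l} backwards.

\emph{The Lie algebra $\f d$.} Let $W=U\oplus U^*$, and define $M\in\f{so}(W)$ by $Mu=m(u,\cdot)$ and $M\xi=\beta(\xi,\cdot)$. The $3$-form $f$ with components $\mu$ and $R$ gives the following bracket on $\f d=\f l\oplus\f l^*$: the vector $z$ is central, and
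\[
[z^*,w]=Mw,\qquad [w,w']=(Mw,w')\,z\qquad\text{for } w,w'\in W .
\]
This is a Lie bracket, since $M$ is a derivation of the central extension $W\oplus\R z$. The only non-zero entry of its Killing form is $B(z^*,z^*)=\tr M^2=-4\la m,\beta\ra$. By \eqref{eqn_Al}, $A=\frac12|\beta-m|^2$.

\emph{The Lie algebra $\f g$.} Choose a unit vector $v\in U$ orthogonal to $u_0$, with $m(u_0,v)=0$ and $\beta\wedge u_0\wedge v=0$. This is possible because these are two linear conditions on a $3$-dimensional space. Let $L=\spn(u_0,v)$. Then $m$ vanishes on $L$, and $\beta$ vanishes on the annihilator $L^0\subset U^*$. Let $x_1,x_2$ be an orthonormal basis of $U\cap L^\perp$, and set
\[
x_3=v,\qquad x_4=\tfrac1{\sqrt2}(z+u_0),\qquad x_5=\tfrac1{\sqrt2}(z-u_0).
\]
Put $I=\{1,2\}$, and let $\f g\subset\f d$ be spanned by $e_1=x_1$, $e_2=x_2$, $e_3=x^3$, $e_4=x^4$, $e_5=x^5$. Its dual is $\f g^*=\R z\oplus L\oplus L^0$, and $f(\f g^*,\f g^*,\cdot)=0$ by the choice of $v$. Hence the bracket of $\f d$ is the Dorfman bracket of a Lie algebra structure on $\f g\cong\f d/\f g^*$ and of the closed $3$-form $H=f|_{\f g}$.

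Explicitly, $\f g=\R z^*\ltimes\R^4$, where $\R^4=\f g\cap W$ is abelian. The derivation $M_0=\ad z^*|_{\R^4}$ is induced by $M$ and anticommutes with $\sigma_I$. So $\f g$ is unimodular. The map $\theta_I$, which is $+1$ on $\f l$ and $-1$ on $\f l^*$, is an automorphism of $\f d$, and $\f k=\spn(e_1,e_2)$ is abelian in $\f g$. Thus (O1) holds. The $3$-form $F$ on $\f l$ corresponds to an even form on $\f g$ satisfying (O2).

\emph{The equations.} We have $\dd_{\f l}F=-m\wedge\varphi=-12\sqrt2\,\vol_U$. Since $z=(x_4+x_5)/\sqrt2$, this equals $\pm12\,x^{1234}\pm12\,x^{1235}$. We therefore set
\[
\lambda=1,\qquad T_{\{1,2\}}=\la\beta,\varphi\ra=|\varphi|^2+28,\qquad T_{\{3,4\}}=T_{\{3,5\}}=-12 .
\]
By \eqref{eqn_Dl}, equation \eqref{eqn_bianchi} holds for suitable signs of $\nu_{\{1,2\}}=\pm e^{345}$, $\nu_{\{3,4\}}=\pm e^{125}$ and $\nu_{\{3,5\}}=\pm e^{124}$. Any prescribed signs can be reached by reversing some of $e_3,e_4,e_5$. Equation \eqref{eqn_RR} also follows from \eqref{eqn_Dl}, because $\dd_{\f l}\Lambda^2\f l^*\subset\Lambda^3U^*$ is orthogonal to $F$. Next, $T-|F|^2=4$ and $2A-|F|^2=14$, which is \eqref{eqn_A}.

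By Proposition \ref{prop_variation}, it remains to check that $\Psi(E)=0$ for symmetric $E\in\f{so}(\f d)$. Suppose first that $E$ anticommutes with $\theta_I$. Then $\delta_EA=0$, since $\theta_I$ preserves the bracket and the positive inner product. Also, $\hat E$ shifts the degree in $\Lambda\f l^*$ by $\pm2$, so the other terms of $\Psi(E)$ vanish. If $E$ commutes with $\theta_I$, then $E\in\End(\f l)$, and we must verify \eqref{eqn_master}. Write $E_U$ for the block of $E$ on $U$. We have
\begin{align*}
\delta_EA&=|\beta-m|^2\la Ez,z\ra+\tr E_U(\beta^2-m^2),\\
\la E\cdot F,F\ra&=-|\varphi|^2\la Ez,z\ra-\tr E_U\varphi^2,\\
-\sum_{J\neq I}T_J\la E\cdot\nu_J,\nu_J\ra&=12\sum_{j=4,5}\big(\la Ex_j,x_j\ra-\tr E\big)=12\la Ez,z\ra+12\la Eu_0,u_0\ra-24\tr E .
\end{align*}
By \eqref{eqn_C1}, these add up to $26\tr E-24\tr E=2\lambda\tr E$, as required.

\emph{A lattice.} By \eqref{eqn_C3}, $m$ has rank $2$ and $\omega^2:=\la m,\beta\ra>0$. On $U$, the map $M^2$ vanishes on $\ker m$ and induces $-\omega^2$ on $U/\ker m$. On $U^*$ it acts by the transpose. Since $M$ induces $M_0$ on $W/(W\cap\f g^*)$ and $-M_0^*$ on $W\cap\f g^*$, the eigenvalues of $M_0$ are $\pm i\omega,0,0$.

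Let $\R^4=V_1\oplus V_0$ be the corresponding decomposition into $\sigma_I$-invariant planes, and let $t_0=2\pi/\omega$. Then $e^{t_0M_0}$ is the identity on $V_1$ and equals $\Id+t_0M_0$ on $V_0$. Choose bases of $V_1$ and $V_0$ consisting of eigenvectors of $\sigma_I$. If $M_0|_{V_0}\neq0$, take the second basis of the form $w,\,t_0M_0w$. These four vectors span a lattice $\Z^4$ preserved by $\sigma_I$ and $e^{\pm t_0M_0}$. Thus $t_0\Z\ltimes\Z^4$ is a cocompact lattice in $\R\ltimes\R^4$, and the solution and the orientifold involution descend to the quotient. All three sets have $p=6$.
\end{proof}

\section{Parallel sources in dimension four}\label{sec_four}

In this section $n=6$ and $I$ is the only set of sources. Then \eqref{eqn_star} holds, and $\dd_{\f l}F=0$ by \eqref{eqn_tadpole}. We begin with two consequences of the latter.

\begin{lem}\label{lem_closed}
Let $\f n=[\f l,\f l]$.
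\begin{enumerate}[(a)]
\item If $\f n$ is abelian, and the complex eigenvalues of some $\ad x$ on $\f n$ are $\pm c$ with $c\neq0$, then $F(\f n,\f n,\f n)=0$.
\item If $\f n$ is central of dimension $2$, and some component of the bracket is a non-degenerate $2$-form on $\f l/\f n$, then $F(\f n,\f n,\cdot)=0$.
\end{enumerate}
\end{lem}

\begin{proof}
The restriction of a closed form to an abelian ideal is $\ad\f l$-invariant. In (a), no three eigenvalues add up to zero, so the restriction vanishes.

In (b), let $z^1,z^2\in\f l^*$ restrict to a basis of $\f n^*$, with $\dd_{\f l}z^1$ non-degenerate on $\f l/\f n$. Let $z^1\wedge z^2\wedge\zeta$, with $\zeta\in(\f l/\f n)^*$, be the part of $F$ quadratic in $z^1,z^2$. The coefficient of $z^2$ in $\dd_{\f l}F=0$ gives $\dd_{\f l}z^1\wedge\zeta=0$. Hence $\zeta=0$.
\end{proof}

Recall that a $3$-dimensional unimodular Lie algebra, real or complex, is abelian, Heisenberg, simple, or of \emph{motion type} \cite{Mil76}. In the last case the derived algebra is abelian of dimension $2$, and any element outside it acts on it with eigenvalues $\pm c\neq0$.

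\begin{proof}[Proof of Theorem \ref{thm_D}]
Let $\lambda>0$. By Proposition \ref{prop_lowrank}, $R$ is one of the last three forms in \eqref{eqn_normal}. By Lemma \ref{lem_killing}, $\f l$ is not abelian. Neither situation of Corollary \ref{cor_ideals} can occur.

The stabilizers of the last two normal forms have Lie algebras $\f{sl}_3(\R)\oplus\f{sl}_3(\R)$ and $\f{sl}_3(\C)$, respectively \cite{Hit00}. They contain $\ad\f l$. So in both cases $\f l\otimes\C$ is the sum of two $3$-dimensional unimodular ideals, and $R$ is the sum of volume elements of these ideals. If one of them were simple, then $\f a\otimes\C$ would lie in the other, contradicting $R\in\Lambda^2\f a\wedge\f l$. Hence $\f l$ is solvable in these two cases, which we treat first.

\emph{Case 1: $R$ is the real part of a complex volume element.} Then $\f l$ is a complex Lie algebra, either Heisenberg or of motion type. In the first case, $\f j=[\f l,\f l]$ satisfies Corollary \ref{cor_ideals}(b), by Lemma \ref{lem_closed}(b). In the second, some element has eigenvalues $\pm1$ on $\f i=[\f l,\f l]$. Then $\f i$ satisfies Corollary \ref{cor_ideals}(a), by Lemma \ref{lem_closed}(a). Both are contradictions.

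\emph{Case 2: $R=v_{123}+v_{456}$.} Then $\f l=\f s_1\oplus\f s_2$ is a sum of two real solvable ideals. Suppose that $\f s_1$ is of motion type, and let $\f i_1=[\f s_1,\f s_1]=\spn(u,u')$. Since $F$ is closed, the linear form $F(u,u',\cdot)$ vanishes on $[\f s_2,\f s_2]$. Choose a plane $\f i_2\subset\f s_2$ which contains $[\f s_2,\f s_2]$ and on which this form vanishes. As a $2$-dimensional ideal of a unimodular Lie algebra, $\f i_2$ is abelian. The restriction of $F$ to $\f i=\f i_1\oplus\f i_2$ has no component in $\Lambda^2\f i_1^*\otimes\f i_2^*$ by construction. It has none in $\f i_1^*\otimes\Lambda^2\f i_2^*$ by $\ad\f s_1$-invariance. So $\f i$ satisfies Corollary \ref{cor_ideals}(a).

Hence both ideals are nilpotent. If both are Heisenberg, then $\f j=[\f l,\f l]$ satisfies Corollary \ref{cor_ideals}(b), by Lemma \ref{lem_closed}(b). Otherwise we may assume that $\f s_1=\spn(x,y,z)$ with $[x,y]=z$, and that $\f s_2$ is abelian. Since $F$ is closed, $F(z,\f s_2,\f s_2)=0$. Choose $0\neq w\in\f s_2$ with $F(z,w,x)=F(z,w,y)=0$. Then $\f j=\spn(z,w)$ satisfies Corollary \ref{cor_ideals}(b). So Case 2 does not occur either.

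\emph{Case 3: $R=v_{156}+v_{264}+v_{345}$.} Let $\f b=\spn(v_4,v_5,v_6)$. Its annihilator is the kernel of the map $\xi\mapsto\iota_\xi R\wedge R$, so $\f b$ is an ideal. Set $\f q=\f l/\f b$. The image of $R$ in $\f q\otimes\Lambda^2\f b$ is invariant and non-degenerate. It therefore gives an isomorphism of $\f l$-modules $\f b\cong\f q\otimes\Lambda^3\f b$. If $\tau$ denotes the trace of the action on $\f b$, then the trace on $\f q$ is $-\tau$ by unimodularity. Thus $\tau=-\tau+3\tau$, that is, $\tau=0$. Hence $\f q$ is unimodular, and $v_i\mapsto v_{i+3}$ is an isomorphism of $\f l$-modules $\f q\to\f b$. In particular, $\f b$ is abelian.

By Corollary \ref{cor_ideals}(a), $F(\f b,\f b,\f b)\neq0$. So $\{x\in\f l:F(x,\f b,\f b)=0\}$ is a complement to $\f b$. For $x,y$ in this complement and $b,b'\in\f b$, the equation $\dd_{\f l}F(x,y,b,b')=0$ reduces to $F([x,y],b,b')=0$. The complement is therefore a subalgebra, and
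\[
\f l\cong\f q\oplus\varepsilon\f q=\f q\otimes\R[\varepsilon]/(\varepsilon^2).
\]
In any basis $q_1,q_2,q_3$ of $\f q$, the trivector $R$ is a linear combination of
\[
q_1\wedge\varepsilon q_2\wedge\varepsilon q_3+\varepsilon q_1\wedge q_2\wedge\varepsilon q_3+\varepsilon q_1\wedge\varepsilon q_2\wedge q_3
\qquad\text{and}\qquad \varepsilon q_1\wedge\varepsilon q_2\wedge\varepsilon q_3 .
\]
If $\f q$ is of motion type, then $[\f l,\f l]$ satisfies Corollary \ref{cor_ideals}(a), by Lemma \ref{lem_closed}(a). If $\f q$ is Heisenberg with $[q_1,q_2]=q_3$, then the component of the bracket along $\varepsilon q_3$ is non-degenerate. So $[\f l,\f l]$ satisfies Corollary \ref{cor_ideals}(b), by Lemma \ref{lem_closed}(b).

Hence $\f q$ is simple. The only non-zero abelian ideal of $\f l$ is then $\f b$, so $\f a=\f b$. Thus $\dim\f k=3$, which means that $p=6$ and that the solution is of type IIA. Moreover, $\f k\cong\f q$ is $\f{su}(2)$ or $\f{sl}_2(\R)$, and $\f p\cong\f k$ as a $\f k$-module. The bracket $\Lambda^2\f p\to\f k$ is equivariant, and it is non-zero because $R\notin\Lambda^3\f a$. By Schur's lemma, it is a non-zero multiple of the bracket of $\f k$. Depending on the sign of this multiple, either $\f g=\f k\oplus\f k$ with $\f k$ the diagonal, or $\f g=\f k\otimes\C$. Finally, Lemma \ref{lem_killing} excludes the pair $(\f{sl}_2(\C),\f{su}(2))$, whose Killing form is positive on $\f p$. The three pairs in the statement remain.
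\end{proof}

\end{document}
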